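# Nearly optimal Ramsey graphs of girth k for even cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $H\to(C_k)_r$ if every $r$-colouring of $E(H)$ has a monochromatic $k$-cycle. Let $f_r(k)$ be the least order of such a graph $H$ of girth $k$. Erdős asked whether $f_r(k)$ is finite, and Rödl and Ruciński [10] proved that it is. Reiher and Rödl [9] later extended this existence result from cycles to general graphs.

To my knowledge, the best general upper bound is that of Hàn, Retter, Rödl and Schacht [5]:
$$f_r(k)\le k^{15k^3}R^{10k^2},\qquad R=R(C_k;r).$$
They also give better bounds for $k=6,8,12$. A minimal Ramsey graph has minimum degree greater than $r$, so $f_r(k)\ge r^{k/2-1}$. For fixed $r$ we have $R=O_r(k)$, so the known range was
$$\Omega(k)\le \log f_r(k)\le O_r(k^3\log k).$$
For even $k$ we close this gap up to a polylogarithmic factor.

**Theorem 1.** For every $r\ge2$ there is $C_r$ such that, for every even $k\ge4$,
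$$f_r(k)\le\exp(C_r\,k\log^7k).$$
In particular, $\log f_r(k)=k^{1+o(1)}$ for fixed $r$ and even $k\to\infty$.

The proof does not cover odd $k$, and $C_r$ grows quickly with $r$. We therefore also prove a weaker bound that improves the general bound of [5] for all parameters.

**Theorem 2.** For all $k\ge4$ and $r\ge2$, we have $f_r(k)\le(240k^2R^5)^{(k-1)^2}$.

Theorem 2 follows the random graph approach of [5, 8], using a newer container lemma. That approach needs degrees exponential in $k$, and hence $\exp(\Omega(k^2))$ vertices.

For Theorem 1 we write $k=a+b$ and construct bipartite graphs of girth greater than $k$, called *bricks*. In a brick, certain pairs of left vertices are at distance at least $a$, and certain pairs of right vertices are at distance at least $b$. Every dense subgraph attains these distances (Lemmas 5 and 6). We randomly glue right vertices of small bricks to left vertices of large bricks, so that an $a$-path and a $b$-path form a $k$-cycle. Ramanujan graphs let walks of length $a<k$ mix although the girth exceeds $k$.

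## 2. Parameters and tools

In Sections 2–8, $r$ is fixed and $k$ is even and large. Small $k$ are absorbed into $C_r$. Asymptotic notation refers to $k\to\infty$ and is uniform over subgraphs and colourings.

Choose $h$ with $k/80<2^h\le k/40$, and an integer $c\le38$ with $a:=2c\,2^h\in(0.9k,0.95k]$. Put
$$b=k-a\in[k/20,k/10),\qquad g=0.6b.$$
Note that $b$ is even. Choose powers of two $s,\theta,m$ with
$$\log_2k\le s<2\log_2k,\qquad \theta=\Theta(\log^{7/2}k),\qquad \log m=\Theta(\log^3k).$$
Put $q_i=2\theta^i$ and $q=q_s$. Then $q^{s}=m^{o(1)}$.

For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_t$ is the Schatten $t$-norm. Besides the inequalities of Hölder, Chernoff and McDiarmid, we use the following results.

* **Ramanujan graphs [7].** Let $p,p'\equiv1\pmod4$ be primes with $p'>p$ and $(p/p')=-1$. There is a bipartite $(p+1)$-regular Cayley graph of order $p'(p'^2-1)$ and girth at least $4\log_pp'-\log_p4$. Its eigenvalues, apart from one copy each of $\pm(p+1)$, have modulus at most $2\sqrt p$.
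* **Linnik's theorem [6, Ch. 18].** There is an absolute $L$ such that, for large $t$ and $x\ge t^L$, the sum of $\log p'$ over primes $p'\le x$ in any reduced class modulo $t$ is $\Omega(x/t^{3/2})$.
* **The Weil bound [4].** If $\Delta$ is a power of two and $f\in\mathbb F_\Delta[y]$ has odd degree, then $|\sum_y(-1)^{\operatorname{Tr}f(y)}|\le(\deg f-1)\sqrt\Delta$.
* **Matrix Hoeffding [11].** The average of $t$ i.i.d. $n\times n$ permutation matrices differs from its mean by more than $\varepsilon$ in operator norm with probability at most $2n e^{-t\varepsilon^2/32}$.

We also use the BCH bound, which follows from Vandermonde's determinant:

**(BCH)** Suppose that a nonempty finite subset of a field of characteristic 2 has vanishing power sums of exponents $1,3,\dots,2t-1$. If its size is even, it has at least $2t+2$ elements. If it avoids $0$, it has more than $2t$ elements.

## 3. Codes

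An *$n$-code* is a finite alphabet with two maps, $\operatorname{val}$ (the *value*) and $\operatorname{chk}$ (the *check*), into finite $\mathbb F_2$-vector spaces. Both maps extend additively to words. We require that every word with fewer than $n$ letters and check $0$ has value $0$.

Let $\mathcal C$ be an $n$-code, and embed its value space linearly in a finite field $K$ of characteristic 2. The *$t$-extension of $\mathcal C$ over $K$* has alphabet $\mathcal C\times K$, with
$$\operatorname{val}(\alpha,x)=x^{2t-1}\operatorname{val}\alpha,$$
$$\operatorname{chk}(\alpha,x)=\big(\operatorname{val}\alpha\otimes(1,x,x^3,\dots,x^{2t-3}),\ \operatorname{chk}\alpha\otimes e_x\big).$$
Tensor products are over $\mathbb F_2$, and the $e_x$ are linearly independent. For $t=1$ the displayed vector is $(1)$.

The extension is a $2tn$-code. Indeed, take a word with fewer than $2tn$ letters and check $0$. For each $x$, the subword with second coordinate $x$ has check $0$ in $\mathcal C$. So fewer than $2t$ of these subwords have nonzero value in $\mathcal C$. The corresponding vectors $(1,x,\dots,x^{2t-3})$ are independent by (BCH), so all these values vanish.

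Let $\mathcal A_0$ have one letter, with value $1\in\mathbb F_2$ and check $0$. Let $\mathcal A_i$ be the 1-extension of $\mathcal A_{i-1}$ over $\mathbb F_{q_i}$. It is a $2^i$-code. We need two further codes, both with values in $\mathbb F_m$.

* The code $\mathcal A$ is the $c$-extension of $\mathcal A_h$ over $\mathbb F_m$. It is an $a$-code.
* Write $b/2-1=\sum_{i\in I}2^i$ and fix $i_0\in I$. The code $\mathcal B$ has alphabet $\{0,\dots,s-1\}\times\mathcal A_s\times\mathbb F_m$. Letters $(i,\alpha,x)$ with $i\notin I$ are ignored. For $i\in I$, truncate $\alpha$ to a letter of $\mathcal A_i$ and read $(\alpha,x)$ in the 1-extension of $\mathcal A_i$ over $\mathbb F_m$. A word thus has a value $v_i$ and a check $w_i$ for each $i\in I$. Its value in $\mathcal B$ is $v_{i_0}$, and its check is $(w_i,\,v_i+v_{i_0})_{i\in I}$. Check $0$ and nonzero value force every $v_i\neq0$, so $\mathcal B$ is a $(b-2)$-code.

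Each alphabet has $\exp(O(k\log m))$ words of length at most $k$. By composing with a suitable (random) linear map, we may therefore assume that the check spaces have size $\exp(O(k\log m))$, without changing which of these words have check $0$. Write $\tau:\mathcal A\to T$ and $\tau':\mathcal B\to T'$ for the resulting maps $(\operatorname{val},\operatorname{chk})$.

Let $\mathcal W_0$ be a family of doubly substochastic matrices of one size, closed under decreasing entries to nonnegative values. Define $\mathcal W_i$ to be the set of doubly substochastic matrices in
$$q\cdot\operatorname{conv}\{WW':W,W'\in\mathcal W_{i-1}\}.$$
Each $\mathcal W_i$ is closed under left and right multiplication by diagonal matrices with entries in $[0,1]$.

**Lemma 3.** Let $i\le s$. Let $Y_\alpha$ ($\alpha\in\mathcal A_i$) be symmetric doubly substochastic $V\times V$ matrices, and put $\pi=\mathbb E_\alpha Y_\alpha\mathbf1$. There are symmetric nonnegative matrices $W_\lambda$ ($\lambda\in\mathbb F_{q_i}^*$) such that:

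1. $\sum_\lambda W_\lambda\mathbf1\le\pi$, and the difference has mean at most $2i/\theta$ over $V$.
2. If $W_\lambda(u,v)>0$, then $(Y_{\alpha_1}\cdots Y_{\alpha_{2^i}})(u,v)>0$ for some word with check $0$ and value $\lambda$.
3. If all $Y_\alpha$ lie in $\mathcal W_0$, then all $W_\lambda$ lie in $\mathcal W_i$.

*Proof.* For $i=0$ take the given matrix. For $i>0$ and each $x\in\mathbb F_{q_i}$, apply induction to the matrices $Y_{(\alpha,x)}$ to obtain $W_{x,\lambda}$. Put $\rho_\lambda=\mathbb E_xW_{x,\lambda}\mathbf1$ and $D_\lambda=\operatorname{diag}(\rho_\lambda+1/q_i)^{-1}$. For $\mu\in\mathbb F_{q_i}$ define
$$W_\mu=q_i^{-2}\sum_\lambda\ \sum_{(x+x')\lambda=\mu}W_{x,\lambda}D_\lambda W_{x',\lambda}.\tag{1}$$
Symmetry and (2) are immediate.

Summed over all $\mu$, the terms with a given $\lambda$ have row sums at most $\rho_\lambda$. Their mean row sum is
$$\mathbb E_V\frac{\rho_\lambda^2}{\rho_\lambda+1/q_i}\ge\mathbb E_V\rho_\lambda-\frac1{q_i}.$$
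The terms with $\mu=0$ have $x=x'$ and contribute at most $1/q_i$ to this mean. After discarding $W_0$, the new loss is at most $2q_{i-1}/q_i=2/\theta$. This proves the first assertion.

Finally, the sum defining $W_\mu$ has at most $q_{i-1}q_i$ terms, and the entries of $D_\lambda$ are at most $q_i$. This proves (3). ∎

## 4. Bricks

Fix a power of two $\Delta$ with $\log^7k\le\log\Delta=O_r(\log^7k)$, and a prime $p\equiv1\pmod 4$ in $[\Delta^{10^5},2\Delta^{10^5}]$.

By Linnik's theorem and quadratic reciprocity, each interval $[x/p^2,x]$ with $x=p^{\Theta(k)}$ contains an admissible prime $p'$. So there are bipartite $(p+1)$-regular Ramanujan graphs $G$ and $Z$ whose sides have sizes
$$|G|=p^{k-1.58b+O(1)},\qquad |Z|=p^{0.48b+O(1)}.$$
Their girths exceed $k$ and $g$, respectively. Identify both sides of each graph with one set, so that its $p+1$ perfect matchings become permutations. Put $\Gamma=G\times Z$. Then $|\Gamma|=p^{k-1.1b+O(1)}$.

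Let $\mu=\lceil0.6k\rceil$, $X=\mathbb F_\Delta^\mu$ and $\chi(y)=(y,y^3,\dots,y^{2\mu-1})$. Let $X_0\le X$ consist of the vectors whose first $k/2$ coordinates vanish. Then $|X_0|\ge\Delta^{k/10}$. By (BCH), no nonzero element of $X_0$ is a sum of at most $k$ vectors $\chi(y)$.

Since $|\mathcal B|$ is a power of two, we may identify $\mathcal B$ with a field. Let $\Omega$ be an additive subgroup of size $\theta$. Put
$$\Pi=X\times T\times\Omega\times(T')^\Omega,\qquad\text{so that }|\Pi|\le\Delta^k.$$
A *label* is a tuple $e=(y,\alpha,\beta,\beta',o)\in\mathbb F_\Delta\times\mathcal A\times\mathcal B^2\times\Omega$. There are at most $\Delta^2$ labels. For $\eta\in\Omega$, the *$\eta$-letter* of $e$ is $\beta+\eta\beta'$. The label $e$ permutes $\Pi$ by
$$\big(\xi,t,\omega,(u_\eta)_\eta\big)\mapsto\Big(\xi+\chi(y),\ t+\tau(\alpha),\ \omega+o,\ \big(u_\eta+1_{\eta\ne\omega+o}\,\tau'(\beta+\eta\beta')\big)_\eta\Big).$$

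Let $d_0=\lfloor p/\Delta^3\rfloor$. For each label $e$, independently sample $2d_0$ permutations of $\Gamma$, each consisting of a random matching of $G$ and an independent random matching of $Z$. Let $\hat A_e$ be the average of their matrices. Write $U$ for the stochastic matrix with constant entries. By matrix Hoeffding, with high probability
$$\|\hat A_e-U\|\le\psi_0:=\Delta^2/\sqrt p\quad\text{for all }e.\tag{2}$$
Go through all samples in order, and discard any sample that repeats an earlier matching of $G$ or of $Z$. Each is discarded with conditional probability at most $4/\Delta$. We can therefore fix an outcome satisfying (2) and retain exactly $d_0$ undiscarded samples for each label.

The *brick* $F$ is bipartite, and both sides are copies of $\Gamma\times\Pi$. For each label $e$ and each permutation $\phi$ retained for $e$, join the left vertex $(\gamma,\zeta)$ to the right vertex $(\phi\gamma,e\zeta)$. Then $F$ is $d$-regular with $\Delta\le d\le p$, and every label occurs equally often at every vertex. We write $|F|\le p^{2k}$ for the size of one side.

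We use four kinds of vertex sets.

* A *class* is a set of right vertices obtained by fixing the $Z$-coordinate, the $\Omega$-coordinate $\omega$, and the check component of $u_\omega$.
* The value component of $u_\omega$ divides a class into $m$ equal *parts*.
* A *fibre* is a set of vertices on one side obtained by fixing all coordinates except those in $\Gamma\times X$. Its size is $\Phi=|\Gamma||X|$.
* A *bundle* is a union of $m$ left fibres that differ only in the value component of the $T$-coordinate.

The brick has the following properties.

**(F1)** Its girth exceeds $k$.

**(F2)** Distinct vertices of a class are at distance at least $g$. If they lie in different parts, they are at distance at least $b$.

**(F3)** Vertices in different fibres of a bundle are at distance at least $a$. Vertices whose $X$-coordinates differ by a nonzero element of $X_0$ are at distance greater than $k$.

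The projections onto $G$ and $Z$ are locally injective, which gives (F1) and the first claim of (F2). For the second claim, note that the first and last edges of a walk between vertices of the class do not change $u_\omega$, and that $\mathcal B$ is a $(b-2)$-code. Property (F3) follows from the choice of $\mathcal A$ and $X_0$.

## 5. Paths in subgraphs of a brick

Fix all coordinates of a label except $y$. The edges with these labels match left fibres to right fibres. Between two matched fibres, their normalised biadjacency matrix $A$ is doubly stochastic. Entrywise,
$$A\le2\hat A,\qquad \hat A=\mathbb E_y\big[\hat A_e\otimes(\text{translation by }\chi(y))\big].$$

**Lemma 4.** Let $\mathcal W_0$ consist of the nonnegative matrices bounded entrywise by some such $A$ or $A^{\mathsf T}$. Every product of $c$ members of $\mathcal W_h$ can be written as $L+E$ with
$$\|L\|_2\le m^{o(1)},\qquad\|E\|_4\le\varepsilon:=\Delta^{-a/4000}.$$

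*Proof.* On functions that are constant in the $\Gamma$-coordinate, $\hat A$ has one singular value $1$. By the Weil bound, the others are at most $\psi:=2k/\sqrt\Delta$. On the orthogonal complement, its singular values are at most $\psi_0\le\psi$. Let $P$ be the largest even integer with $P\le2a-0.1b$. Since $P/2\ge k-1.05b-1$,
$$\|\hat A\|_P^P\le1+|X|\psi^P+|\Gamma||X|\psi_0^P\le2.$$
If $0\le W\le2\hat A$, expanding the trace gives $\|W\|_P^P\le2^{P+1}$.

Next we bound the singular values $\sigma_j$ of $W$, using a version of the local-to-global argument of [1, 2]. Let $u_x,v_y\in\mathbb R^j$ be the rows of the matrices formed by the top $j$ left and right singular vectors. Then $\sum_x|u_x|^2=j$ and $\sum_{x'}\langle u_x,u_{x'}\rangle^2=|u_x|^2$, and likewise for $v$.

Put $\tilde u_x=u_x\otimes u_x/|u_x|$, interpreted as $0$ if $u_x=0$, and define $\tilde v_y$ similarly. The inequality $2/(|u_x||u_{x'}|)\le|u_x|^{-2}+|u_{x'}|^{-2}$ gives $|\sum_x\tilde u_x|^2\le\Phi$, and likewise for $\tilde v$. Consequently
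$$\sum_{x,y}\hat A(x,y)\langle\tilde u_x,\tilde v_y\rangle\le1+\psi j,\qquad\sum_{x,y}\hat A(x,y)|u_x||v_y|\le j.$$
By Cauchy–Schwarz,
$$j\sigma_j\le\sum_{x,y} W(x,y)\langle u_x,v_y\rangle\le2\sqrt{j(1+\psi j)}.$$
Thus $\sigma_j\le2\sqrt{\psi+1/j}$.

Let $L$ be the part of $W$ given by its top $\lfloor1/\psi\rfloor$ singular values, and put $E=W-L$. Then $\|L\|_2\le\log\Delta$ and $\|E\|_{2a}^{2a}\le(3\sqrt\psi)^{0.1b}\,2^{P+1}$. As $0.1b/(2a)\ge1/380$, we get $\|E\|_{2a}\le\Delta^{-1/2000}/q$.

For products, use $WW'=(LW'+EL')+EE'$ together with $\|W'\|,\|E\|\le1$. By induction and Hölder's inequality, each member of $\mathcal W_i$, $i\le h$, has a decomposition with
$$\|L\|_2\le(2q)^i\log\Delta,\qquad\|E\|_{2a/2^i}\le\Delta^{-2^i/2000}/q.$$
Multiplying $c$ such decompositions proves the lemma, since $c\,2^h=a/2$. ∎

**Lemma 5.** For every subgraph $Y\subseteq F$, one can declare some left vertices *active*, and some pairs in different fibres of a common bundle *bad*, so that:

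1. Only $o(d|F|)$ edges of $Y$ have an inactive left end.
2. Between any two fibres of a bundle, the proportion of bad pairs is at most $\Delta^{-k/3000}$.
3. Among any $\lceil\sqrt m\rceil$ active vertices that lie in distinct fibres of a bundle and contain no bad pair, two are joined by a path of length $a$ in $Y$.

*Proof.* Fix $x\in\mathbb F_m$ and $\beta,\beta',o$. For $\alpha\in\mathcal A_h$, let $Y_\alpha$ be the adjacency matrix of the $Y$-edges with labels $(*,(\alpha,x),\beta,\beta',o)$, divided by $\Delta d_0$. Apply Lemma 3.

By Lemma 3(2), every matrix arising in the recursion maps each fibre into a single fibre. Formula (1) therefore shows that the blocks of the output matrices lie in the family $\mathcal W_h$ of Lemma 4.

Restrict the outputs to left vertices and average over $\beta,\beta',o$. Call the results $W_{x,\lambda}$. Walks of even length with fixed $\beta,\beta',o$ preserve the coordinates in $\Omega\times(T')^\Omega$. Hence $W_{x,\lambda}$ translates fibres by an element of $T$ that depends only on $(x,\lambda)$. Its blocks still lie in the convex set $\mathcal W_h$.

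Put $\bar W_\lambda=\mathbb E_xW_{x,\lambda}$ and $\pi=\deg_Y/d$. On the left side, $\sum_\lambda\bar W_\lambda\mathbf1\le\pi$, and the difference has mean at most $4h/\theta$. For each $\lambda$, repeatedly remove a vertex whose row sum in the remaining part of $\bar W_\lambda$ is below $q^{-2}$. This removes total weight at most $2|F|/q^2$. Call a vertex a *survivor* if it remains for some $\lambda$. The sum of $\pi$ over all other left vertices is at most $(4h/\theta+2/q)|F|=o(|F|)$.

Define
$$N=\sum_\lambda\ \sum_{x_1,\dots,x_c\text{ distinct}}W_{x_1,\lambda}\cdots W_{x_c,\lambda}.$$
Positive entries of $N$ correspond to $Y$-walks of length $a/2$. Every survivor has row sum at least $m^c(q^{-2c}-c^2/m)\ge m^cq^{-2c}/2$.

The value component of a term's translation is $\lambda\sum_jx_j^{2c-1}$. For fixed $\lambda$, its check component determines, and is determined by, the power sums of the $x_j$ with exponents $1,3,\dots,2c-3$. This has two consequences.

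* The rows of $N$ indexed by one bundle are supported on $M\le qm^c$ fibres.
* By (BCH), each translation arises from at most $q\,c!$ terms.

By Lemma 4, every block of $N$ is therefore $L+E$ with $\|L\|_2\le K$ and $\|E\|_4\le K\varepsilon$, where $K=m^{o(1)}$. We may assume $K\ge2q^{2c+1}$.

Fix a bundle. For a vertex $v$ in it, let $\nu_v$ be row $v$ of $N$ multiplied by $\sqrt{\Phi/M}$. Define $\varphi_v$ in the same way from the blocks $L$. Let $\mathbf u$ be the constant positive unit vector on the $M$ fibres. Then:

* Every survivor satisfies $\langle\nu_v,\mathbf u\rangle\ge1/K$.
* Over any fibre, the root mean square of $|\varphi_v|$ is at most $K$, and that of $\langle\nu_v-\varphi_v,\mathbf u\rangle$ is at most $K\varepsilon$.
* Over any pair of fibres, the root mean square of $\langle\nu_v,\nu_w\rangle-\langle\varphi_v,\varphi_w\rangle$ is at most $3K^2\varepsilon$. Indeed, it is the Schatten 2-norm of an average of $M$ matrices of the form $LE'^{\mathsf T}+EL'^{\mathsf T}+EE'^{\mathsf T}$.

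Call a survivor *active* if $|\varphi_v|\le K^2$ and $\langle\varphi_v,\mathbf u\rangle\ge1/(2K)$. Call a pair *bad* if $|\langle\nu_v,\nu_w\rangle-\langle\varphi_v,\varphi_w\rangle|\ge1/(8K^2)$. Markov's inequality gives the first two assertions, since $576K^8\varepsilon^2\le\Delta^{-k/3000}$.

For $t\ge\sqrt m\ge8K^6$ active vertices, we have $|\sum\varphi_v|^2\ge t^2/(4K^2)$ and $\sum|\varphi_v|^2\le tK^4$. So two distinct vertices satisfy $\langle\varphi_v,\varphi_w\rangle\ge1/(8K^2)$. If this pair is not bad, then $\langle\nu_v,\nu_w\rangle>0$. This gives a $Y$-walk of length $a$ from $v$ to $w$, which is a path by (F3). ∎

**Lemma 6.** Fix $\delta>0$ and let $k$ be large. If $Y\subseteq F$ has at least $\delta d|F|$ edges, then some class contains at least $\sqrt m$ vertices, in distinct parts, that are pairwise joined by paths of length $b$ in $Y$.

*Proof.* By (F2), it suffices to join such vertices to one common vertex by $Y$-walks of length $b/2$. Let $V=V(F)$ and $\pi=\deg_Y/d$.

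*Step 1: choosing $\omega$.* Call a right vertex with $\Omega$-coordinate $\omega$ an *$\omega$-vertex*. Let $Y^\omega$ be $Y$ without the edges at $\omega$-vertices. Let $\pi_{\omega,i}(v)$ be $s/d$ times the number of $Y^\omega$-edges at $v$ whose $\omega$-letter has first coordinate $i$.

The letters of a random $F$-edge at $v$ are uniform and pairwise independent as $\omega$ varies. With $Y$ in place of $Y^\omega$, Bessel's inequality would thus give $\sum_\omega(\pi_{\omega,i}(v)-\pi(v))^2\le s$. Passing to $Y^\omega$ lowers the mean over $V$ by at most $1/\theta$. Hence
$$\mathbb E_\omega\mathbb E_V|\pi_{\omega,i}-\pi|\le\sqrt{s/\theta}+1/\theta=o(1/s).$$

For $i\in I$ and $x\in\mathbb F_m$, apply Lemma 3 to the $Y^\omega$-edges with $\omega$-letter $(i,*,x)$. Here we split these edges by the truncation of $*$ to $\mathcal A_i$, and normalise by the corresponding degree in $F$. This gives matrices $W_{i,x,\lambda}$. Put
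$$\bar W_i=\sum_\lambda\mathbb E_xW_{i,x,\lambda},\qquad\rho_i=\bar W_i\mathbf1,\qquad\varepsilon_i=\mathbb E_V|\rho_i-\pi|.$$
Then $\mathbb E_\omega\sum_i\varepsilon_i=o(1)$.

Let the matrix $Q$ have entry $\theta/d$ for each $Y$-edge directed from a left vertex to an $\omega$-vertex, and zero entries elsewhere. The vector $f=Q\mathbf1$ is at most $1$, and $\mathbb E_\omega f=\pi$ on the left side. So $\mathbb E_\omega\mathbb E_V\min(f,\pi)\ge\mathbb E_\omega\mathbb E_Vf\pi\ge\delta^2/2$. Fix $\omega$ with
$$\mathbb E_V\min(f,\pi)-\sum_{i\in I}(3\varepsilon_i+2/\theta)\ge\delta^2/4.$$

*Step 2: finding many walks.* Multiply row and column $v$ of $\bar W_i$ by $\min(1,\pi(v)/\rho_i(v))$ if $\pi(v)\ge1/\theta$, and by $0$ otherwise. The resulting symmetric matrix has row sums at most $\pi$, and their mean is at least $\mathbb E_V\pi-3\varepsilon_i-2/\theta$. Divide each nonzero row $v$ by $\pi(v)$ to obtain a substochastic matrix $P_i\le\theta\bar W_i$.

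If a row vector satisfies $0\le\varphi\le\pi$, then $\varphi P_i\le\pi$, and its mean drops by at most $3\varepsilon_i+2/\theta$. Starting with $\min(f,\pi)$, we obtain
$$f^{\mathsf T}\Big(\prod_{i\in I}\bar W_i\Big)\mathbf1\ge\theta^{-s}\delta^2|V|/4.$$
Transpose this inequality and apply the pigeonhole principle. We get a vertex $z$ and values $\lambda_i$ such that, with the product in reversed order, the measures
$$\nu_x=\mathbf1_z^{\mathsf T}\Big(\prod_{i\in I}W_{i,x_i,\lambda_i}\Big)Q\qquad(x\in\mathbb F_m^I)$$
have average mass at least $m^{-o(1)}$. Each has mass at most $1$. Hence an $m^{-o(1)}$ proportion of them have mass at least $m^{-o(1)}$.

*Step 3: spreading over $Z$.* For a nonnegative row vector $\varphi$, let $\|\varphi\|_1$ be its mass. Let $[\varphi]$ be $\sqrt{|Z|}$ times the Euclidean norm of its push-forward to the vertices of $Z$. If $A$ is the normalised adjacency matrix of the $F$-edges with labels in any given nonempty set, then (2) gives
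$$[\varphi A]\le2\|\varphi\|_1+2\psi_0[\varphi].$$
Now let $\mathcal W_0$ consist of the nonnegative matrices dominated by such an $A$. By induction, every $W\in\mathcal W_i$ satisfies
$$[\varphi W]\le2(2q)^i\|\varphi\|_1+q^{-1}(2q\psi_0)^{2^i}[\varphi].$$
Since $Q/\theta\in\mathcal W_0$, it follows that
$$[\nu_x]\le m^{o(1)}+\theta(2q\psi_0)^{b/2-1}\sqrt{|Z|}=m^{o(1)}.$$
Here we used $2q\psi_0\le p^{-0.49}$ and $|Z|=p^{0.48b+O(1)}$. By Cauchy–Schwarz, each measure of mass $m^{-o(1)}$ reaches an $m^{-o(1)}$ proportion of all $Z$-coordinates.

Partition $\mathbb F_m^I$ into lines by fixing all the sums $x_i\lambda_i+x_{i_0}\lambda_{i_0}$. The support of $\nu_x$ consists of $\omega$-vertices with one common coordinate $u_\omega$. Along a line, its check component is constant and its value component takes $m$ distinct values. By averaging, some line and some $Z$-coordinate are shared by $m^{1-o(1)}$ of the measures. The corresponding endpoints lie in distinct parts of one class, and each is joined to $z$ by a $Y$-walk of length $b/2$. ∎

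## 6. Gluing the bricks

Let $J=2^r+1$. Let $\Delta_1$ be the least power of two above $\exp(\log^7k)$, and put $\Delta_{j+1}=\Delta_j^{10^{10}}$. Let $F_j$ be a brick with parameter $\Delta_j$, and index its data by $j$. Then
$$|F_i|\le\Delta_j^{k/10^4}\qquad(i<j).\tag{3}$$
Put $D=p_J^{10}$ and $\Lambda=D^J=e^{o(k)}$. Take
$$N_j=\big\lceil p_J^{40Jk}D^{J-j}/|F_j|\big\rceil$$
disjoint copies of $F_j$, said to have *type $j$*. Together they have $n_j=N_j|F_j|$ left vertices. For $i<j$ we have $n_i\ge Dn_j/2$. The total number of vertices is
$$n=2\sum_jn_j=\exp(O_r(k\log^7k)).$$

Call the right vertices of types $i<J$ *feet*. For each $i<J$, divide $\Omega$ as equally as possible among the types $j>i$. This assigns every class of type $i$ to a larger type. Every left vertex of type $i$ has at least $d_i/(2J)$ neighbours assigned to each $j>i$.

A *cell* is the set of $|\Gamma_j|$ left vertices in one copy of $F_j$ that have a given $\Pi_j$-coordinate. For each class $S$ assigned to $j$, fix an injection $\iota$ from $S$ into the subspace $X_0$ of $X_j$. This is possible by (3). Independently for all classes, choose images of the feet in two stages.

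1. Choose uniformly and independently a copy of $F_j$ (the *parent* of $S$), a point $\zeta\in\Pi_j$, and vectors $\xi_\kappa\in X_j$ for $\kappa\in\mathbb F_m$. A foot $y$ in part $\kappa$ receives the cell of the parent obtained from $\zeta$ by adding $(\kappa,0)$ to the $T$-coordinate and $\xi_\kappa+\iota(y)$ to the $X$-coordinate.
2. Choose the *image* of each foot uniformly and independently in its cell.

The images of one class lie in one bundle. By (F3):

**(F4)** Images of distinct feet of a class are at distance at least $a$ in the parent. If the feet lie in the same part, this distance exceeds $k$.

Join every foot to its image by an auxiliary edge called a *link*, and call the resulting graph $H_0$. The links form disjoint stars. Contracting them gives a loopless multigraph $H_1$, whose edges are exactly the edges of the copies.

## 7. Removing short cycles

**Lemma 7.** With high probability, deleting $o(n_J)$ edges from $H_1$ leaves a simple graph $H$ of girth at least $k$.

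*Proof.* The number of links at a left vertex is a sum of independent indicators with mean at most $2JD^{J-1}$. So $H_0$ has maximum degree at most $\Lambda$, except with probability at most $n2^{-\Lambda/2}$. Every count below is at most $n^{O(k)}$, so this exceptional event contributes $o(1)$ to its expectation.

A *jump* is an ordered pair of distinct feet in one class. It starts and ends at their images. We count three kinds of configurations.

**Kind 0.** This is a path of $H_0$ with at most $3k$ edges, together with a class that has no link on the path, such that the path meets both the class's own copy and its parent.

Conditional on the path being present, the parent of such a class is still uniform. The expected count is at most
$$O\big(n\Lambda^{3k}\cdot k|F_J|\cdot k/\min_j N_j\big)\le n2^{-k}.$$

**Kind 1.** This consists of $t$ jumps on $2t$ distinct feet, where $2\le t\le k/g<34$, joined cyclically by walks in one copy of some $F_j$. The walks have total length at most $k-2g$.

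Drop the requirement that the last walk ends at the image of the first foot. There are then at most $n(k\Lambda|F_{j-1}|)^tp_j^{k-2g}$ choices. They do not involve the second-stage choice for that foot, so each closes up with probability at most $1/|\Gamma_j|$. By (3), the expected count is at most
$$\sum_jn\,e^{o(k)}\Delta_j^{k}p_j^{-0.1b}\le n2^{-k}.$$

**Kind 2.** Here two vertices of one class, in a copy of some $F_j$, are joined by a walk, a jump and another walk. Both walks lie in that copy, and their total length is less than $b-g$.

Choose the first vertex, the first walk, the jump, and the sequence of labels and permutations of the second walk. There are at most $nk^2\Lambda|F_{j-1}|p_j^{0.4b}$ choices. The end of the jump has a uniform $Z$-coordinate, so the last vertex has the required $Z$-coordinate with probability at most $1/|Z_j|=p_j^{-0.48b+O(1)}$. The expected count is again at most $n2^{-k}$.

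With high probability there are at most $n2^{-k/2}$ configurations in total. For each one, mark a vertex of its path or one of its feet, and delete all edges of $H_1$ at the corresponding contracted vertex. This deletes at most $\Lambda^2n2^{-k/2}=o(n_J)$ edges.

A cycle of $H_1$ of length less than $k$, including a pair of parallel edges, lifts to a cycle $Q$ of $H_0$. From now on links have length zero. Thus $Q$ has length less than $k$ and contains fewer than $2k$ links. It remains to show that $Q$ contains a marked vertex, by finding a configuration on it.

Form a multigraph whose nodes are the copies met by $Q$, with one edge for each class whose links $Q$ uses. If it is not a tree, then on traversing $Q$ we at some point use a new class to enter a copy already visited. This gives a configuration of kind 0.

Suppose that it is a tree. Whenever $Q$ leaves a copy $C$ through a link of a class $S$, it next returns to $C$ through another link of $S$. Call this portion of $Q$ an *excursion from $C$*. It is *downward* if $C$ is the parent of $S$, and *upward* otherwise. It is *simple* if, between its two links, it stays in one copy.

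By (F2) and (F4), simple downward excursions have length at least $g$, and simple upward excursions have length at least $a$. Every excursion contains a simple one, so all excursions have length at least $g$. Since $2g>b$, a nonsimple excursion of length less than $b$ contains exactly one excursion from the copy that it enters.

Let $C$ be a copy of largest type met by $Q$. All excursions from $C$ are downward, and by (F1) there is at least one. If there are at least two, we have a configuration of kind 1.

Otherwise, by (F4), the only excursion joins different parts of a class and has length less than $b$. By (F2) it is not simple. Consider the unique excursion that it contains from the copy it enters.

* If that excursion is downward, we have a configuration of kind 2.
* If it is upward, choose an inclusion-minimal upward excursion of length less than $b$, and let $C'$ be the copy it enters. Since $b<a$, it is not simple. By minimality, the unique excursion from $C'$ inside it is downward. So there are two jumps, joined cyclically by walks in $C'$ of total length less than $b\le k-2g$. This is a configuration of kind 1. ∎

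## 8. The Ramsey property

Fix the output of Lemma 5 for every subgraph of every brick. Consider a partial $r$-colouring of the edges of the type-$j$ copies. The *palette* of a left vertex is the set of colours for which it is active. Let $P_j$ be the set of left vertices having a most frequent palette, with ties broken by a fixed rule. Thus $|P_j|\ge2^{-r}n_j$. Call a pair *bad* if it is bad for some colour.

**Lemma 8.** Let $\delta_0=2^{-2r-5}/J$. With high probability, the following hold for all $i<j$ and all partial colourings of the type-$j$ copies.

1. All but $o(n_i)$ left vertices of type $i$ have at least $\delta_0d_i$ neighbours in their copy whose images lie in $P_j$.
2. One can discard $o(n_i)$ feet of type $i$ so that no two remaining feet of a class are mapped to a bad pair of type $j$.

*Proof.* Fix $i<j$. We first establish two properties of the first stage.

Fix a set $\mathcal P$ containing at least a $2^{-r-1}$ proportion of the type-$j$ cells. By (F2), the neighbours of a type-$i$ left vertex lie in distinct classes. So, with probability $1-o(1)$, at least $2^{-r-3}d_i/J$ of them receive cells in $\mathcal P$. The choices for one class affect at most $|F_i|$ left vertices. By McDiarmid's inequality, the number of exceptional vertices exceeds its mean by $n_i/k$ with probability at most $\exp(-2n_i/(k|F_i|)^2)$. There are at most $2^{n_j/|\Gamma_j|}$ sets $\mathcal P$. By (3), with high probability there are only $o(n_i)$ exceptional vertices for every $\mathcal P$.

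Next consider an ordered pair of type-$j$ cells in different fibres of one bundle. Count the ordered pairs of feet, from a common type-$i$ class, that receive these cells. This count is a sum of independent indicators, one for each class. Its mean is the same for all such pairs of cells, and is at least $|\Gamma_j|/(m|X_j|)\ge2^k$. By Chernoff's inequality, with high probability every such count is at most twice its mean.

Condition on a first stage with both properties, and fix a partial colouring. The cells in which $P_j$ has density at least $2^{-r-1}$ form an admissible set $\mathcal P$. Hence the number of vertices violating the first assertion has expectation $o(n_i)$. Changing one image changes this number by at most $d_i$.

By Lemma 5(2) and the second property, the expected number of pairs within type-$i$ classes that are mapped to bad pairs is at most
$$2r\,n_i|F_i|\Delta_j^{-k/3000}=o(n_i).$$
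So the minimum number of feet that must be discarded has expectation $o(n_i)$. Changing one image changes this minimum by at most $1$.

By McDiarmid's inequality, each of these two variables exceeds its mean by $n_i/k$ with probability at most $\exp(-2n_i/(kd_i)^2)$. There are $(r+1)^{n_jd_j}$ partial colourings, and $n_i\ge p_J^{10}n_j/2$. A union bound finishes the proof. ∎

*Proof of Theorem 1.* Fix an outcome satisfying Lemmas 7 and 8. An $r$-colouring of $H$ partially colours all the copies, leaving only $o(n_J)$ edges uncoloured. Since $J>2^r$, there are $i<j$ such that $P_i$ and $P_j$ have the same palette $\mathcal C$.

By Lemma 8(1), at least $(2^{-r}\delta_0-o(1))n_id_i$ edges of type $i$ join $P_i$ to feet whose images lie in $P_j$. Remove from these:

* the uncoloured edges;
* the edges whose left end is inactive for their colour;
* the edges at feet discarded in Lemma 8(2).

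By Lemmas 5(1), 7 and 8(2), this removes $o(n_id_i)$ edges. Every remaining edge has its colour in $\mathcal C$. Thus in some copy of $F_i$, the remaining edges of one colour in $\mathcal C$, say red, have density at least $2^{-r-1}\delta_0/r$.

Lemma 6 gives at least $\sqrt m$ undiscarded feet, in distinct parts of one class, that are pairwise joined by red paths of length $b$. Their images lie in $P_j$, so they are active for red. The images lie in distinct fibres of one bundle and contain no bad pair. By Lemma 5(3), two of them are joined by a red path of length $a$ in the parent.

In $H$, the two paths form a red closed walk with $k$ distinct edges. Since $H$ has no shorter cycle, this walk is a $k$-cycle. Hence $H\to(C_k)_r$ and $H$ has girth exactly $k$. Finally, $|V(H)|\le n=\exp(O_r(k\log^7k))$. ∎

## 9. Proof of Theorem 2

Notation in this section is independent of Sections 2–8. We use the following theorem of Campos and Samotij [3].

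> Let $\mathcal H$ be a $k$-uniform hypergraph on $V$, and let $0<\tau\le1/(8k^2)$. Every independent set $I$ satisfies $S\subseteq I\subseteq C(S)$ for some $S$ with $|S|\le8k^2\tau|V|$, where $C(S)$ depends only on $S$. For each such $S$ there is a family $\mathcal G$ of sets of size at least 2, with $\sum_{E\in\mathcal G}\tau^{|E|}\le\tau|V|$, such that every edge of $\mathcal H$ inside $C(S)$ contains a member of $\mathcal G$.

Note that $R\ge\max(k,r)$. Put
$$D=240k^2R^5,\qquad n=D^{(k-1)^2},\qquad M=\tbinom n2,\qquad L=30R^{10/3},$$
$$\tau=R^{5/3}n^{-(k-2)/(k-1)},\qquad p=8k^2L\tau=D^k/n.$$
Apply the theorem to the hypergraph of $k$-cycles on $V=E(K_n)$. We may assume that each member of each family $\mathcal G$ is contained in a $k$-cycle. If such a member has $e$ edges and $v$ vertices, then $v\ge e+1$ or $v=e=k$. In both cases
$$(R/n)^v\le\tau^{e-1}/(rn^2).$$

Take any $r$ containers. A uniformly random $R$-set of vertices spans a member of one of their families with probability at most $M/n^2<1/2$. If it spans none, then by the definition of $R$ it spans a pair outside all $r$ containers. Hence at least $M/R^2$ pairs lie outside their union.

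If $G(n,p)\not\to(C_k)_r$, then $G(n,p)$ contains disjoint sets $S_1,\dots,S_r$, each of size at most $pM/L$, and avoids every pair outside $\bigcup_i C(S_i)$. The probability of this is at most
$$\Big(\sum_{j\le pM/L}\frac{(pM)^j}{j!}\Big)^re^{-pM/R^2}\le(eL)^{rpM/L}e^{-pM/R^2}\le e^{-pM/(2R^2)},$$
because $2R^3\log(eL)\le L$.

By Harris's inequality, $G(n,p)$ has no cycle shorter than $k$ with probability at least $\exp(-(pn)^{k-1})=\exp(-D^{k-1}n)$. Since
$$\frac{pM}{2R^2}=\frac{D^k(n-1)}{4R^2}>D^{k-1}n,$$
some graph on $n$ vertices has girth $k$ and is Ramsey for $C_k$ in $r$ colours. ∎
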